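\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ar}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}

\title{Cuts, cumulants, area laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gapped ground states were conjectured to obey an area law for the R\'enyi entropy of every order $\alpha>0$. Kuwahara (arXiv; \cite{Ku}) recently disproved this in all dimensions $d\ge2$, already within the trivial phase. We prove that the conjecture holds, in every dimension and for every $\alpha>0$, at all points of the trivial phase, or of any invertible phase, at which the gap is stable under small perturbations. The Hamiltonian may be frustrated and need not be close to a solvable model. The bound for a box $A$ is $C|\partial A|/\alpha$, and it gives a Gaussian tail for the entanglement spectrum. For a class of topological phases containing the toric code we obtain the area law up to a factor $\log^*|A|$. Both results come from a cumulant generating function attached to a family of nested cuts, which bounds R\'enyi entropies of a ground state by von Neumann entropies of low energy states.
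\end{abstract}

\section{Introduction}

\subsection{Statements of main results}

Let $\Lambda$ be a box in $\mathbb Z^d$ or a discrete torus, with the $\ell^\infty$ distance and balls $B_r(x)$. Put a copy of $\mathbb C^q$ at each site. We consider Hamiltonians
\[
H=\sum_{x\in\Lambda}h_x,\qquad \|h_x\|\le J,
\]
where $h_x$ is self-adjoint and supported on a set $Z_x\ni x$ of diameter at most $R\in\mathbb N$. Let $\psi$ be a normalized ground state, with energy $E_0$. For a unit vector $\phi$, write
\[
\cE(\phi):=\langle\phi,(H-E_0)\phi\rangle ,
\]
and let $S_\phi(X)$ be the von Neumann entropy of its reduced state on $X\subset\Lambda$.

Fix a region $\emptyset\ne A\subsetneq\Lambda$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the reduced state $\rho_A$ of $\psi$, and set
\[
S_\alpha(A):=\frac1{1-\alpha}\log\sum_i\lambda_i^\alpha\quad(0<\alpha<1),\qquad S_1(A):=S_\psi(A).
\]
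Thus $(1-\alpha)S_\alpha(A)$ is the cumulant generating function of $-\log\rho_A$ in the state $\psi$, evaluated at $1-\alpha$. Write $\partial X:=\{x:\dist(x,X^c)=1\}$, with complements taken in $\Lambda$. The area of $A$ is measured by
\[
\ar=\ar(A):=\max_{k\ge1}\,\#\{x:\dist(x,A^c)=k\}.
\]
If $A$ is a box, for instance one half of $\Lambda$, then $\ar=|\partial A|$.

The {\it R\'enyi area law conjecture} asserts that $S_\alpha(A)\le C_\alpha|\partial A|$ whenever $\psi$ is unique and $H$ has a gap that is uniform in $\Lambda$. It is true for $d=1$ \cite{AKLV,Hu}. For $d\ge2$ it is false: the ground states constructed in \cite{Ku} have volume law R\'enyi entropies, although they are connected to product states by uniformly gapped paths. So, unlike the von Neumann area law \cite{MAVV}, the R\'enyi area law is not a property of the whole phase. We show that in an invertible phase it can fail only at unstable points.

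\begin{definition}\label{def}
An operator $O$ is \emph{$K$-localized at $x$} if $\|O\|\le K$ and, for each integer $r\ge0$, it is within norm distance $Ke^{-\sqrt r}$ of an operator supported on $B_r(x)$.

\noindent(i) $H$ is \emph{$\delta$-stable} if $H+\sum_xV_x$ has a non-degenerate ground state whenever each $V_x$ is self-adjoint and $\delta$-localized at $x$.

\noindent(ii) A unitary $U$ is \emph{$K$-quasi-local} if $UOU^*$ is $K$-localized at $x$ for every $x$ and every operator $O$ on the site $x$ with $\|O\|\le1$.

\noindent(iii) $\psi$ is \emph{$K$-invertible} if $\psi\otimes\psi'=U\Omega$, where $\psi'$ is a unit vector of a second spin system on $\Lambda$ with at most $K$ states per site, $\Omega$ is a product vector, and $U$ is $K$-quasi-local on the joint system.
\end{definition}

Condition (i) is a weak form of stability of the gap, as studied in \cite{BHM,MZ,NSY}, since we ask only that the gap does not close. Condition (iii) is a finite volume form of Kitaev's notion of invertibility, cf.\ \cite{KSY}. It holds throughout the trivial phase, with no second system, by the following result of \cite{HW,BMNS}. Take a $C^1$ path of Hamiltonians of bounded range, whose terms and their derivatives are bounded, with unique ground states and a uniform gap. Then the ground states at its two ends are related by a $K$-quasi-local unitary, with $K$ independent of $\Lambda$.

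Below, $C$ denotes positive constants that depend only on $d,q,R,J,K,\delta$.

\begin{theorem}[R\'enyi area law]\label{thm:main}
Let $d\ge1$, let $H$ be $\delta$-stable and let $\psi$ be $K$-invertible.

\noindent(i) For all $0<\alpha\le1$,
\[
S_\alpha(A)\le\frac C\alpha\,\ar(A).
\]
In particular the logarithmic negativity $S_{1/2}(A)$ obeys an area law.

\noindent(ii) For $\frac12\le\alpha\le1$ we have $0\le S_\alpha(A)-S_1(A)\le C(1-\alpha)^{1/8}\,\ar(A)$.

\noindent(iii) With the constant of part (i), for every integer $D$ with $\log D\ge C\ar$,
\[
\sum_{i>D}\lambda_i\le\exp\Big(-\frac{(\log D-C\ar)^2}{4C\ar}\Big).
\]
\end{theorem}

The factor $1/\alpha$ is of the right order, see Example \ref{ex:ising}. For non-invertible states we have a slightly weaker result. As usual, $\log^*n$ is the number of times that $\log_2$ must be applied to $n$ to reach a value at most $1$.

\begin{theorem}[Topological phases]\label{thm:top}
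Let $H$ be $\delta$-stable and let $\psi=U\psi_0$ with $U$ $K$-quasi-local. Suppose that there are operators $0\le P_x\le1$, supported on $B_R(x)$, with $P_x\psi_0=0$ and
\begin{equation}\label{eq:count}
\log\tr_Y\exp\Big(-\beta\sum_{x:\,B_R(x)\subset Y}P_x\Big)\le K\big(|\partial Y|+e^{-\beta}|Y|\big)
\qquad\text{for all }Y\subset\Lambda,\ \beta\ge1 .
\end{equation}
Then $S_\alpha(A)\le C\alpha^{-2}\,\ar(A)\,(1+\log^*|A|)$ for all $0<\alpha<1$.
\end{theorem}

We have not been able to remove the factor $\log^*|A|$. Nor do we prove an area law from stability alone, with no information on the phase.

\subsection{Cuts, tilts and spreading}\label{sec:cuts}

Both theorems follow from an inequality that needs no gap. Consider the nested regions
\[
A_j:=\{x:\dist(x,A^c)>jR\},\qquad A=A_0\supset A_1\supset A_2\supset\cdots ,
\]
which are eventually empty. Since $\dist(\cdot,A^c)$ is $1$-Lipschitz, for $i<j$ we have
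\begin{equation}\label{eq:geom}
|\partial A_j|\le\ar,\qquad |\partial(A_i\setminus A_j)|\le2\ar,\qquad |A_i\setminus A_j|\le(j-i)R\,\ar .
\end{equation}
Define the excess entropy of a unit vector $\phi$, and its average over the first $r$ cuts, by
\[
\Delta_\phi(X):=S_\phi(X)-S_\psi(X),\qquad \bar\Delta_\phi(r):=\frac1r\sum_{j=0}^{r-1}\Delta_\phi(A_j).
\]
Set $v:=(2R+1)^d$ and $\kappa:=4Rv\,q^{2v}J$.

\begin{theorem}[Spreading inequality]\label{thm:spread}
Let $\psi$ be any ground state of $H$, let $0<\alpha<1$ and put $T:=\frac{1-\alpha}{2\alpha}$. For any integers $\lceil2T\rceil=r_0<r_1<r_2<\cdots$,
\begin{equation}\label{eq:spread}
S_\alpha(A)\le S_1(A)+4TR\,\ar\log q+\sum_{k\ge0}\ \sup_{\cE(\phi)\le\kappa T^2\ar/r_k}\Big(\bar\Delta_\phi(r_k)-\bar\Delta_\phi(r_{k+1})\Big).
\end{equation}
\end{theorem}

Each supremum is non-negative, because $\phi=\psi$ is allowed.

Here is the mechanism. The entropy $S_\alpha(A)$ is obtained by tilting $\psi$ with the power $-T$ of a density matrix on $A$. We distribute the exponent over the cuts, as $T=\sum_jt_j$, and optimize over one density matrix for each $A_j$. The resulting function $F(t)$ plays the part of a joint cumulant generating function. Its partial derivatives are the entropies $S_\phi(A_j)$ of the tilted vector $\phi$.

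The optimality conditions remove from the energy of $\phi$ all terms linear in $t$, and all cross terms between different cuts. What remains is a quadratic variation,
\[
\cE(\phi)\le\kappa\,\ar\sum_jt_j^2 .
\]
Spreading the tilt over $r$ cuts therefore lowers this bound to $\kappa T^2\ar/r$. We obtain \eqref{eq:spread} by integrating the gradient of $F$ as $r$ grows.

\begin{remark}
A gap alone constrains the tilted vector only when $r$ is of order $T^2\ar$ or more. In two dimensions this is comparable to the depth of $A$, which leaves room for a volume law. Stability instead makes the energy control the \emph{number} of excitations (Lemma \ref{lem:peierls}), and this is useful at every scale.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:spread}}

Let $A_m$ be the last non-empty region. Fix a regularization parameter $\eta>0$ and put $\eta':=\log(1+\eta q^{|A|})$. For $t\in[0,\frac12]^{m+1}$ and density matrices $\sigma_j$ on $A_j$, define
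\[
L_j:=(\sigma_j+\eta)^{-t_j},\qquad L:=L_0L_1\cdots L_m,\qquad
F(t):=\min_{\sigma_0,\dots,\sigma_m}\log\|L\psi\| .
\]
The factor on the smallest region acts first. The minimum is over a compact set, on which $\log\|L\psi\|$ is smooth in $t$ with bounded gradient. Hence the minimum is attained, $F$ is Lipschitz, and $F(0)=0$.

In the next two lemmas, $(\sigma_j)$ is a minimizer at $t$, $\phi:=L\psi/\|L\psi\|$, and $\rho_j$ is the reduced state of $\phi$ on $A_j$.

\begin{lemma}\label{lem:opt}
(i) $L_j$ commutes with $\rho_j$ for every $j$. For every operator $O$ supported on $A_j$,
\begin{equation}\label{eq:peel}
\big\langle\phi,(L_0\cdots L_j)\,O\,(L_0\cdots L_j)^{-1}\phi\big\rangle=\langle\phi,O\phi\rangle .
\end{equation}
(ii) If $t_j>0$, then $\sigma_j+\eta=\max(\rho_j/\mu,\eta)$, in the sense of functional calculus, for some $\mu\in(0,1]$. Moreover, with all $\sigma_i$ held fixed,
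\begin{equation}\label{eq:grad}
S_\phi(A_j)-\eta'\le\partial_{t_j}\log\|L\psi\|\le S_\phi(A_j).
\end{equation}
\end{lemma}

\begin{proof}
If $L_i$ commutes with $\rho_i$ and $O'$ is supported on $A_i$, then $\tr(\rho_iL_iO'L_i^{-1})=\tr(\rho_iO')$. Since the regions are nested, we can remove the conjugations in \eqref{eq:peel} one at a time, starting with $L_0$. So \eqref{eq:peel} for the index $j$ follows from the commutation relations for all $i\le j$.

We prove these by induction on $j$, together with (ii). If $t_j=0$, then $L_j=1$ and there is nothing to show. Let $t_j>0$ and vary $L_j$ with velocity $\dot L_j$. By \eqref{eq:peel} for the index $j-1$, or directly if $j=0$, the velocity of $\log\|L\psi\|$ is
\begin{equation}\label{eq:var}
\Re\big\langle\phi,(L_0\cdots L_{j-1})\,\dot L_jL_j^{-1}\,(L_0\cdots L_{j-1})^{-1}\phi\big\rangle=\Re\tr\big(\rho_j\dot L_jL_j^{-1}\big).
\end{equation}
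A unitary rotation of $\sigma_j$ gives $\dot L_j=i[G,L_j]$ with $G$ self-adjoint and arbitrary. Then \eqref{eq:var} equals $\Im\tr(L_j^{-1}\rho_jL_jG)$, and it must vanish. Hence $L_j^{-1}\rho_jL_j$ is self-adjoint, which means $[\rho_j,L_j^2]=0$. Thus $\rho_j$ commutes with $L_j$ and with $\sigma_j$.

Let $p_a$ and $s_a$ be the eigenvalues of $\rho_j$ and $\sigma_j$ in a common eigenbasis. If we vary the $s_a$ within the simplex, \eqref{eq:var} becomes $-t_j\sum_ap_a\dot s_a/(s_a+\eta)$. Put $\mu:=\max_ap_a/(s_a+\eta)>0$. Minimality forces $p_a/(s_a+\eta)=\mu$ whenever $s_a>0$. Therefore $s_a+\eta=\max(p_a/\mu,\eta)$ for all $a$. Also $1=\sum_as_a\le1/\mu$.

Finally, varying $t_j$ in \eqref{eq:var} gives
\[
\partial_{t_j}\log\|L\psi\|=-\sum_ap_a\log(s_a+\eta).
\]
This is at most $S_\phi(A_j)$, because $s_a+\eta\ge p_a$. It is at least $S_\phi(A_j)-\log\sum_a(s_a+\eta)\ge S_\phi(A_j)-\eta'$, by positivity of relative entropy.
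\end{proof}

\begin{lemma}\label{lem:energy}
$\cE(\phi)\le\kappa\,\ar\sum_jt_j^2$.
\end{lemma}

\begin{proof}
Since $LHL^{-1}\phi=E_0\phi$,
\begin{equation}\label{eq:Eid}
\cE(\phi)=\sum_x\Big(\langle\phi,h_x\phi\rangle-\Re\langle\phi,Lh_xL^{-1}\phi\rangle\Big).
\end{equation}
Fix a term $h=h_x$ with support $Z$. If $Z\cap A=\emptyset$, it contributes zero. Otherwise let $j$ be the largest index with $Z\cap A_j\ne\emptyset$. Then $h$ commutes with $L_{j+1},\dots,L_m$. If $j\ge1$, then $Z\subset A_{j-1}$, so $L_jhL_j^{-1}$ is supported on $A_{j-1}$. By \eqref{eq:peel},
\[
\langle\phi,Lh L^{-1}\phi\rangle=\langle\phi,L_jhL_j^{-1}\phi\rangle .
\]
The contribution of $h$ is again zero if $t_j=0$ or $Z\subset A_j$.

In the remaining case, take a Schmidt decomposition $\phi=\sum_a\sqrt{p_a}\,e_a\otimes f_a$ across $A_j$, with all $p_a>0$. By Lemma \ref{lem:opt}(ii), $L_je_a=l_ae_a$, where
\[
|\log(l_a/l_b)|\le t_j|u_{ab}|,\qquad u_{ab}:=\log(p_a/p_b).
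\]
The matrix $h_{ab}:=\langle e_a\otimes f_a,\,h\,e_b\otimes f_b\rangle$ is Hermitian. Hence
\[
\Re\langle\phi,L_jhL_j^{-1}\phi\rangle-\langle\phi,h\phi\rangle
=\sum_{a,b}\sqrt{p_ap_b}\,\big(\cosh\log(l_a/l_b)-1\big)\Re h_{ab}.
\]
For $0\le t\le\frac12$, comparison of power series gives $\cosh(tu)-1\le4t^2\cosh(u/2)$. Also $\sqrt{p_ap_b}\cosh(u_{ab}/2)=\frac12(p_a+p_b)$. So the last display is bounded in absolute value by
\[
4t_j^2\sum_ap_a\sum_b|h_{ab}| .
\]
Expanding in matrix units on $Z\cap A_j$, write $h$ as a sum of at most $q^{2v}$ products $M\otimes M'$ across the cut, with $\|M\|\le1$ and $\|M'\|\le J$. By the Cauchy--Schwarz and Bessel inequalities,
\[
\sum_b|\langle e_a,Me_b\rangle|\,|\langle f_a,M'f_b\rangle|\le J .
\]
Thus $h$ contributes at most $4t_j^2q^{2v}J$ to \eqref{eq:Eid}. Its support meets $A_j\setminus A_{j+1}$, a set of at most $R\ar$ sites. So there are at most $vR\ar$ such terms for each $j$.
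\end{proof}

We now prove \eqref{eq:spread}. Let $t^k_j:=T/r_k$ for $0\le j<r_k$ and $t^k_j:=0$ otherwise. All these numbers lie in $[0,\frac12]$. When $F$ is evaluated at $t^k$, the coordinates $j>m$ are ignored.

\smallskip
\noindent{\it Step 1: from $S_\alpha$ to $F$.}
Regard vectors as matrices with rows indexed by a basis on $A$ and columns by a basis on $A^c$. In terms of Schatten (quasi-)norms, $\|\psi\|_{2\alpha}=e^{TS_\alpha(A)}$ and $\|\phi\|_2=1$. For a minimizer at $t^0$,
\[
\psi=e^{F(t^0)}L_{r_0-1}^{-1}\cdots L_0^{-1}\phi ,
\]
where we set $L_j=1$ for $j>m$. As an operator on $A$, each factor satisfies
\[
\log\|L_j^{-1}\|_{1/t^0_j}\le t^0_j\big(\eta'+|A\setminus A_j|\log q\big).
\]
Here $|A\setminus A_j|\le2TR\ar$, by \eqref{eq:geom} and $j\le r_0-1<2T$. H\"older's inequality for Schatten quasi-norms holds for all positive exponents, and $\frac1{2\alpha}=\frac12+\sum_jt^0_j$. It gives
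\begin{equation}\label{eq:holder}
TS_\alpha(A)\le F(t^0)+T\big(\eta'+2TR\,\ar\log q\big).
\end{equation}

\noindent{\it Step 2: spreading.}
Let $t(s):=st^k+(1-s)t^{k+1}$ for $0<s<1$. By convexity, $\sum_jt_j(s)^2\le T^2/r_k$. Each coordinate $t_j(s)$ is either positive for all $s\in(0,1)$ or identically zero.

Take a point $s$ at which the Lipschitz function $F(t(s))$ is differentiable, and a minimizer at $t(s)$, with tilted vector $\phi$. With that minimizer held fixed, $\log\|L\psi\|$ lies above $F$ and touches it at $s$. So the two functions have the same derivative there. By \eqref{eq:grad},
\[
\frac d{ds}F(t(s))\le\sum_j(t^k_j-t^{k+1}_j)S_\phi(A_j)+\eta'\sum_{j\le m}|t^k_j-t^{k+1}_j| .
\]
Empty regions have zero entropy, so the first sum may be taken over all $j\ge0$. By Lemma \ref{lem:energy}, $\cE(\phi)\le\kappa T^2\ar/r_k$. Let $\Theta_k$ be the $k$th supremum in \eqref{eq:spread}. Writing $S_\phi=S_\psi+\Delta_\phi$ and integrating in $s$, we get
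\[
F(t^k)-F(t^{k+1})\le\sum_j(t^k_j-t^{k+1}_j)S_\psi(A_j)+T\Theta_k+\eta'\sum_{j\le m}|t^k_j-t^{k+1}_j| .
\]

Now sum over $k$. We have $F(t^k)\to F(0)=0$, and the terms with $S_\psi$ telescope. For fixed $j$, the sequence $k\mapsto t^k_j$ has total variation at most $1$. Therefore
\[
F(t^0)\le\sum_jt^0_jS_\psi(A_j)+T\sum_k\Theta_k+(m+1)\eta' .
\]
For $j<r_0$ we have $S_\psi(A_j)\le S_1(A)+2TR\,\ar\log q$. Insert this in \eqref{eq:holder}, divide by $T$ and let $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We first turn stability into an operator inequality.

\begin{lemma}\label{lem:peierls}
Let $H$ be $\delta$-stable. Let $W_x\ge0$ be $K$-localized at $x$, with $W_x\psi=0$. Then
\[
H-E_0\ge\frac\delta K\sum_xW_x .
\]
\end{lemma}

\begin{proof}
For $0\le s\le\delta/K$, the operator $H_s:=H-s\sum_xW_x$ has $\psi$ as an eigenvector with eigenvalue $E_0$, and it leaves $\psi^\perp$ invariant. Its least eigenvalue on $\psi^\perp$ is continuous in $s$ and exceeds $E_0$ at $s=0$. It cannot equal $E_0$, since the ground state of $H_s$ would then be degenerate. Hence $H_{\delta/K}\ge E_0$.
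\end{proof}

The next two lemmas concern a $K$-quasi-local unitary $U$ on a spin system with $Q\le qK$ states per site. Choose bases so that $\Omega=|0\rangle^{\otimes\Lambda}$. Put
\[
N_x:=U\big(1-|0\rangle\langle0|_x\big)U^*,\qquad M_a:=U\,|0\rangle\langle a|_x\,U^*,\qquad \cR_x(\rho):=\sum_{a=0}^{Q-1}M_a\rho M_a^* .
\]
The channel $\cR_x$ undoes $U$, resets the site $x$ to $|0\rangle$, and applies $U$ again.

\begin{lemma}\label{lem:reset}
Let $\rho$ be a state of the spin system together with a finite-dimensional reference system $\sR$. Let $X\ne\emptyset$, $x\notin X$, $\ell:=\dist(x,X)$ and $n:=\tr(\rho N_x)$. Let $\omega$ and $\omega'$ be the reduced states of $\rho$ and $\cR_x(\rho)$ on $X\sR$. Then their von Neumann entropies satisfy
\[
|S(\omega)-S(\omega')|\le C\,n^{1/8}\,\ell^{-d-1}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma:=\rho-\cR_x(\rho)$. Since $M_0=1-N_x$ is a projection, $\|\rho-M_0\rho M_0\|_1\le2\sqrt n$. The other terms of $\cR_x(\rho)$ are positive with total trace $n$. So $\|\Gamma\|_1\le3\sqrt n$.

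If $O$ acts trivially on $B_r(x)$, then
\[
|\tr(O\Gamma)|=\Big|\sum_a\tr\big(\rho M_a^*[M_a,O]\big)\Big|\le2QKe^{-\sqrt r}\|O\| .
\]
Let $\cT_r$ be the map on operators on $X\sR$ that traces out $X\cap B_r(x)$ and replaces it by the maximally mixed state. The two bounds give
\[
\|\cT_r(\omega-\omega')\|_1\le C\min\big(\sqrt n,\,e^{-\sqrt r}\big).
\]
The map $\cT_{\ell-1}$ is the identity. For large $r$ we have $\cT_r(\omega-\omega')=0$, because $\cR_x$ does not change the state of $\sR$. Thus we have a finite decomposition
\[
\omega-\omega'=\sum_{r\ge\ell}\Gamma_r,\qquad \Gamma_r:=(\cT_{r-1}-\cT_r)(\omega-\omega'),
\]
in which the partial trace of $\Gamma_r$ over $X\cap B_r(x)$ vanishes, and
\[
\eps_r:=\tfrac12\|\Gamma_r\|_1\le Cn^{1/4}e^{-\sqrt r/2}.
\]

Discard the zero terms, and use positive and negative parts to write $\Gamma_r=\eps_r(\tau_r-\tau_r')$ with states $\tau_r,\tau'_r$. These states agree outside $B_r(x)$. By the triangle inequality for entropy, $|S(\tau_r)-S(\tau'_r)|\le2|B_r(x)|\log Q$.

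With $\eps:=\sum_r\eps_r\le C$, we have one state written as two mixtures:
\[
\frac{\omega+\sum_r\eps_r\tau'_r}{1+\eps}=\frac{\omega'+\sum_r\eps_r\tau_r}{1+\eps}.
\]
The entropy of a mixture is at least the average of the entropies, and at most this average plus the Shannon entropy of the weights. Apply the first fact on one side and the second on the other, in both orders. This gives
\begin{align*}
|S(\omega)-S(\omega')|&\le\sum_{r\ge\ell}\eps_r\big(2|B_r(x)|\log Q-\log\eps_r\big)+(1+\eps)\log(1+\eps)\\
&\le C\sum_{r\ge\ell}r^d\sqrt{\eps_r}\ \le\ Cn^{1/8}\sum_{r\ge\ell}r^de^{-\sqrt r/4}.
\end{align*}
The last sum is at most $C\ell^{-d-1}$.
\end{proof}

We deduce that $U$ adds nearly the same entanglement to a state with few excitations as it adds to $\Omega$.

\begin{lemma}\label{lem:add}
Let $\chi$ be a unit vector, $n_x:=\langle\chi,N_x\chi\rangle$ and $n:=\sum_xn_x$. For every $X\subset\Lambda$,
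\begin{equation}\label{eq:add}
\big|S_\chi(X)-S_{U\Omega}(X)-S_{U^*\chi}(X)\big|\le C\min\big(|\partial X|,\ n^{1/8}|\partial X|^{7/8}\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:vN}
S_{U\Omega}(X)\le C|\partial X|,\qquad |S_\chi(X)-S_{U^*\chi}(X)|\le C|\partial X| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $X$ and $X^c$ are non-empty. Let $\ell(x)$ be the distance from $x$ to whichever of $X,X^c$ does not contain it. Note that $\cR_x$ does not change the expectation of $N_y$ for $y\ne x$.

Start from $|\chi\rangle\langle\chi|$ and apply $\cR_x$ for each $x\notin X$ in turn. By Lemma \ref{lem:reset}, the entropy of $X$ changes by at most $C\sum_{x\notin X}n_x^{1/8}\ell(x)^{-d-1}$. The resulting state is
\[
U\big(\xi\otimes|0\rangle\langle0|^{\otimes X^c}\big)U^*,
\]
where $\xi$ is the reduced state of $U^*\chi$ on $X$.

Purify $\xi$ with a reference system $\sR$. The total state is then pure, so the entropy of $X$ equals that of $X^c\sR$. Now apply $\cR_x$ for each $x\in X$. By Lemma \ref{lem:reset} for the region $X^c$, the entropy of $X^c\sR$ changes by at most $C\sum_{x\in X}n_x^{1/8}\ell(x)^{-d-1}$. The final state is the product of $U\Omega$ and a state of $\sR$ with entropy $S(\xi)$. In it, $X^c\sR$ has entropy $S_{U\Omega}(X)+S_{U^*\chi}(X)$.

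The left side of \eqref{eq:add} is therefore at most $C\sum_xn_x^{1/8}\ell(x)^{-d-1}$. Every $x$ lies within distance $\ell(x)$ of $\partial X$, so $\sum_x\ell(x)^{-d-1}\le C|\partial X|$. We obtain the two bounds in \eqref{eq:add} from $n_x\le1$ and from H\"older's inequality, respectively. The choice $\chi=\Omega$ gives the first bound in \eqref{eq:vN}, and the second follows.
\end{proof}

\noindent{\it Conclusion of the proof.}
Write $\psi\otimes\psi'=U\Omega$. Let $W_x$ be the partial expectation of $N_x$ in the vector $\psi'$. It is a non-negative operator on the original system, it is $K$-localized at $x$, and it annihilates $\psi$. For a unit vector $\phi$, put $\chi:=\phi\otimes\psi'$. Lemma \ref{lem:peierls} gives
\begin{equation}\label{eq:number}
n=\sum_x\langle\phi,W_x\phi\rangle\le\frac K\delta\,\cE(\phi).
\end{equation}
Entropy is additive on tensor products, so $\Delta_\phi(X)=S_\chi(X)-S_{U\Omega}(X)$. For the same reason, \eqref{eq:vN} gives $S_1(A)\le C\ar$.

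Suppose that $\cE(\phi)\le\kappa T^2\ar/r$, so that $n\le CT^2\ar/r$. By \eqref{eq:add} and \eqref{eq:geom},
\[
\big|\Delta_\phi(A_j)-S_{U^*\chi}(A_j)\big|\le C\ar\,(T^2/r)^{1/8}\qquad\text{for all }j .
\]
In the vector $U^*\chi$, the site $x$ is in the state $|0\rangle$ with probability $1-n_x$. Its entropy is therefore at most $Cn_x^{3/4}$. By subadditivity, H\"older's inequality and \eqref{eq:geom},
\[
S_{U^*\chi}(A_j)-S_{U^*\chi}(A_{j+r})\le C\sum_{x\in A_j\setminus A_{j+r}}n_x^{3/4}\le Cn^{3/4}(rR\ar)^{1/4}\le C\ar\,T^{3/2}r^{-1/2}.
\]
Consequently,
\[
\bar\Delta_\phi(r)-\bar\Delta_\phi(2r)=\frac1{2r}\sum_{j<r}\big(\Delta_\phi(A_j)-\Delta_\phi(A_{j+r})\big)
\le C\ar\Big((T^2/r)^{1/8}+T^{3/2}r^{-1/2}\Big).
\]

Apply Theorem \ref{thm:spread} with $r_k=2^kr_0$. The bounds form two geometric series, and $r_0\ge2T$. We get
\[
S_\alpha(A)\le S_1(A)+C\ar\,\big(T^{1/8}+T\big).
\]
Since $1+2T=1/\alpha$, this proves (i). For $\alpha\ge\frac12$ we have $T\le1-\alpha$, and $S_\alpha$ is non-increasing in $\alpha$. This proves (ii).

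For (iii) we use the standard estimate of \cite{VC}. With $\mathcal Z:=\sum_i\lambda_i^\alpha$ we have $\lambda_D\le(\mathcal Z/D)^{1/\alpha}$. Hence
\[
\sum_{i>D}\lambda_i\le\lambda_D^{1-\alpha}\mathcal Z\le e^{2T(S_\alpha(A)-\log D)}\le e^{2T(C\ar(1+2T)-\log D)} .
\]
If $\log D>C\ar$, take $2T=(\log D-C\ar)/(2C\ar)$. If $\log D=C\ar$, the claim is trivial. \qed

\subsection{Proof of Theorem \ref{thm:top}}

Each $P_x$ is a sum of boundedly many products of one-site operators on $B_R(x)$. So $W_x:=UP_xU^*$ is $C$-localized at $x$. It is non-negative and annihilates $\psi$. By Lemma \ref{lem:peierls}, every unit vector $\phi$ satisfies
\[
\sum_x\langle U^*\phi,P_xU^*\phi\rangle\le C\cE(\phi).
\]
Apply the Gibbs variational principle to the reduced state of $U^*\phi$ on $Y$, and use \eqref{eq:count} and \eqref{eq:vN}. This gives
\begin{equation}\label{eq:robust}
S_\phi(Y)\le C\big(|\partial Y|+\beta\,\cE(\phi)+e^{-\beta}|Y|\big),\qquad Y\subset\Lambda,\ \beta\ge1 .
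\end{equation}

We use Theorem \ref{thm:spread} with $r_{k+1}=2^{r_k}$. Let $\cE(\phi)\le\kappa T^2\ar/r_k$, and let $Y=A_i\setminus A_j$ with $0\le i<j\le r_{k+1}$. Choose $\beta=r_k$ in \eqref{eq:robust}. By \eqref{eq:geom},
\[
S_\phi(Y)\le B:=C(1+T^2)\,\ar .
\]
The same bound holds for $S_\psi(Y)$. Since $|S_\phi(A_i)-S_\phi(A_j)|\le S_\phi(Y)$, and likewise for $\psi$, we get $|\Delta_\phi(A_i)-\Delta_\phi(A_j)|\le2B$. So every supremum in \eqref{eq:spread} is at most $2B$.

Let $A_m$ again be the last non-empty region, so that $m<|A|$. At most $1+\log^*|A|$ indices $k$ have $r_k\le m$. If $r_k>m$, we may take $j=m+1$ above, which gives $|\Delta_\phi(A_i)|\le2B$ for all $i$. Only $m+1$ of the $A_i$ are non-empty, so the $k$th supremum is at most $4B(m+1)/r_k$. These terms sum to at most $8B$, because $r_{k+1}\ge2r_k$.

Finally, \eqref{eq:robust} with $\phi=\psi$ and $\beta\to\infty$ gives $S_1(A)\le C\ar$. As $1+T^2\le\alpha^{-2}$, the theorem follows. \qed

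\section{Relation to other works}

For the von Neumann entropy, the area law is due to Hastings \cite{Ha} in one dimension. In two dimensions, Anshu--Arad--Gosset \cite{AAG} proved it up to subpolynomial factors for locally gapped frustration-free systems. A proof from the global gap alone is given in the recent preprint \cite{OAI}. In all dimensions, the von Neumann area law propagates along gapped paths, by Mari\"en et al.\ \cite{MAVV}. So the case $\alpha=1$ of Theorem \ref{thm:main}(i), and the bounds \eqref{eq:vN}, are not new for such paths. None of these results bounds $S_\alpha$ for a fixed $\alpha<1$ when $d\ge2$.

The closest work is the counterexample of Kuwahara \cite{Ku}. It shows that stability cannot be dropped from Theorem \ref{thm:main}, even in the trivial phase. We use \cite{Ku} and \cite{OAI} only for comparison with their stated results.

Toniolo--Bose \cite{TB} bound the growth of R\'enyi entropies under one-dimensional dynamics. They raise the question of the stability of the R\'enyi area law along gapped paths in higher dimensions. Kim et al.\ \cite{Kim} bound the rate of change of $S_\alpha$ for $\alpha\ge\frac12$, and Kuwahara--Alhambra--Anshu \cite{KAA} prove R\'enyi area laws for purifications of thermal states. Bounds on the rate of change do not settle the ground state problem. The generator of the quasi-adiabatic evolution decays in the diameter of its terms, whereas their operator Schmidt rank can be exponential in their volume. In our proof the quasi-local unitary meets only von Neumann entropies. The tilt is handled with the finite range Hamiltonian itself.

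Bounds on the von Neumann entropy in terms of the low energy density of states go back to Hastings \cite{Ha2}, Masanes \cite{Ma} and Brand\~ao--Cramer \cite{BC}; see also Garratt--Abanin \cite{GA}. Condition \eqref{eq:count} and inequality \eqref{eq:robust} are of this kind. The new step is Theorem \ref{thm:spread}, which converts such bounds into R\'enyi bounds of all orders.

Several ingredients are borrowed.
\begin{itemize}
\item Averaging over many parallel cuts is the idea of Arad--Kitaev--Landau--Vazirani \cite{AKLV}, who apply it to the Schmidt rank of polynomials in $H$.
\item For one cut, $F$ is the usual variational formula for the R\'enyi entropy, cf.\ \cite{ML}. Its derivative is the entropy of $\rho_A^\alpha/\tr\rho_A^\alpha$, the refined R\'enyi entropy of \cite{Do}.
\item Identity \eqref{eq:Eid} is the conjugation argument behind Agmon estimates \cite{Ag}.
\item The comparison of two mixtures in Lemma \ref{lem:reset} is the method of Alicki--Fannes and Winter \cite{Wi}. It was adapted to sums of local differences by De Palma et al.\ \cite{DMTL}.
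\end{itemize}

\section{Examples}

\subsection{Weak perturbations of a product state}

Let $H^0:=\sum_x(1-|0\rangle\langle0|_x)$. We quote the following special case of the stability theorems of \cite{MZ,NSY}. There is $\delta_0>0$, independent of $\Lambda$, such that $H^0+\sum_xV_x$ has a unique ground state and a gap of at least $\frac12$ whenever each $V_x$ is self-adjoint and $\delta_0$-localized at $x$.

\begin{example}\label{ex:weak}
Let $H=H^0+g\sum_xw_x$, where the $w_x$ are arbitrary self-adjoint terms of range $R$ with $\|w_x\|\le1$. Suppose that $|g|e^{\sqrt R}\le\delta_0/2$. Then $H$ is $\delta_0/2$-stable. The segment from $H^0$ to $H$ is uniformly gapped, so $\psi$ is $K$-invertible with $K$ independent of $\Lambda$. Theorem \ref{thm:main} gives $S_\alpha(A)\le C|\partial A|/\alpha$ for all boxes $A$. The admissible range of $g$ does not depend on $\alpha$.
\end{example}

\subsection{Ising chains}

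\begin{example}\label{ex:ising}
Take decoupled Ising chains in a strong transverse field, all parallel to the first axis, and let $A$ be one half of $\Lambda$, cut across the chains. This is a case of Example \ref{ex:weak}. In the limit of long chains, the reduced state of each half chain is a product of two-level Gibbs states with energies $(2j+1)\epsilon$, $j\ge0$, for some $\epsilon>0$ \cite{PKL}. The R\'enyi entropy per chain is thus
\[
\frac1{1-\alpha}\sum_{j\ge0}\Big(\log\big(1+e^{-\alpha(2j+1)\epsilon}\big)-\alpha\log\big(1+e^{-(2j+1)\epsilon}\big)\Big)\sim\frac{\pi^2}{24\,\epsilon\,\alpha}\qquad(\alpha\to0).
\]
So the dependence on $\alpha$ in Theorem \ref{thm:main}(i) cannot be improved.
\end{example}

\subsection{The toric code}

\begin{example}
Let each site carry two qubits. Attach to each site $x$ two Pauli operators supported on $B_R(x)$, and suppose that all these operators commute and are independent. Let $\psi_0$ be their joint $+1$ eigenvector. Let $1-P_x$ project onto the joint $+1$ eigenspace of the two operators attached to $x$. With $Y':=\{x:B_R(x)\subset Y\}$, the trace in \eqref{eq:count} equals
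\[
4^{|Y\setminus Y'|}\,(1+3e^{-\beta})^{|Y'|},
\]
and $|Y\setminus Y'|\le C|\partial Y|$. Hence \eqref{eq:count} holds.

The toric code on the edges of a square patch is of this form. Assign to each vertex the edges to its left and below it, and replace each missing edge by a dummy qubit. Attach to the vertex its star, the plaquette to its lower left if there is one, and a Pauli $Z$ for each of its dummy qubits. Omit the redundant star at the lower left corner. Theorem \ref{thm:top} therefore applies to every stable Hamiltonian that is joined to this model by a uniformly gapped path.
\end{example}

\end{document}
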